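\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Path enumeration of factorizations]{Path Enumeration of Factorizations of an $N$-Cycle with Jack and Macdonald Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the factorizations of a long cycle into any number of factors by an explicit sum over lattice paths. The formula holds with the two parameters of Macdonald polynomials. In the Jack limit it covers both permutations and cacti on non-orientable surfaces. For every value of the Jack parameter, a second formula allows arbitrary cycle types for the product and for one of the factors.
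\end{abstract}

\maketitle

\section{Introduction}

Denote by $\gamma_N$ the cycle $(1\,2\,\ldots\,N)$ of the symmetric group $S_N$, and by $c(\pi)$ the number of cycles of a permutation $\pi$. The subject of this article is the polynomial
\begin{equation}\label{classical}
\sum_{\pi_0\pi_1\cdots\pi_{k-1}=\gamma_N}x_0^{c(\pi_0)}x_1^{c(\pi_1)}\cdots x_{k-1}^{c(\pi_{k-1})}
\end{equation}
together with its deformations. Jackson \cite{J} evaluated it for all $k$ with characters. Bijections were found by Schaeffer and Vassilieva \cite{SV} for $k=2$, and by Vassilieva for $k=3$ in \cite{V1}, the paper from which we start. Refinements by cycle type and combinatorial proofs for all $k$ followed in \cite{MV,V2,BM1,BM2}. Lewis and Morales \cite{LM} treated $(N-1)$-cycles and complex reflection groups.

The polynomial \eqref{classical} counts cacti on orientable surfaces. It is the value at $\alpha=1$ of a series $M_N(x;\alpha)$ built from Jack polynomials, whose value at $\alpha=2$ counts cacti on all surfaces, orientable or not \cite{GJ1,GJ2,BD}. More generally, a series $T_{\mu\nu}(x;\alpha)$ counts the transitive factorizations of a permutation of type $\mu$, with one extra factor of type $\nu$. Chapuy and Do\l\k{e}ga \cite{CD} and Ben Dali \cite{BD} showed that series of this kind enumerate constellations according to a recursively defined measure of non-orientability. Ben Dali, Bonzom and Do\l\k{e}ga \cite{BBD} characterized their Macdonald analogues by operator equations. We write $H_N(u;q,t)$ for the Macdonald analogue of $M_N$. All three series are defined in Section 2, and our purpose is to evaluate them.

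Extend $x=(x_0,\ldots,x_{k-1})$ and $u=(u_0,\ldots,u_{k-1})$ to infinite sequences by
\[
x_{j+k}=x_j-1,\qquad u_{j+k}=u_j/t .
\]

\begin{theorem}\label{th1}
Let $k\ge2$. Let $v=(v_0,v_1,\ldots)$ range over the sequences of non-negative integers with sum $N$ and $v_0\ge1$, and put $h_j=v_{j-1}+v_{j-2}+\cdots+v_{j-k+1}$. Then
\begin{align}
H_N(u;q,t)&=(1-u_0)\sum_v u_0^{v_0-1}\prod_{j\ge1}u_j^{v_j}\qbin{h_j+v_j-1}{v_j}(u_j;q)_{h_j},\label{mainqt}\\
M_N(x;\alpha)&=x_0\sum_v\prod_{j\ge1}\binom{h_j+v_j-1}{v_j}\,x_j(x_j+\alpha)\cdots\bigl(x_j+(h_j-1)\alpha\bigr).\label{mainjack}
\end{align}
\end{theorem}

In particular, if $u_i=t^{x_i}$ and $q=t^\alpha$, then $H_N/(1-t)^{(k-1)N+1}$ tends to $M_N$ as $t\to1$. The series computed in \cite{V1} is the case $k=3$, $\alpha=1$.

The second formula involves \emph{path systems} (Definition \ref{defsys}). These are families of closed lattice paths with a permutation of their steps, and the weight of a system is a monomial in $\alpha$ and the $x_j$.

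\begin{theorem}\label{th2}
For $k\ge1$ and all partitions $\mu,\nu$ of $N$,
\[
T_{\mu\nu}(x;\alpha)=x_0\sum_{S}\wt(S),
\]
where $S$ ranges over the finite set of connected rooted path systems of type $(\mu,\nu)$.
\end{theorem}

We deduce a subtraction-free expansion in Jackson's basis $\prod_i\binom{x_i}{p_i}$, with coefficients in $\mathbb N[\alpha]$ (Corollary \ref{colors}). We also obtain a formula for the factorizations of $\gamma_N$ in which two factors have prescribed cycle types (Corollary \ref{twotypes}).

The results have limits. The proofs are not bijective, and at $\alpha=1$ the sum \eqref{mainjack} is longer than Jackson's. We do not obtain a Macdonald version of Theorem \ref{th2}. Nor do we reach the full cycle types of all factors, which are the subject of the conjectures of Goulden and Jackson \cite{GJ1}.

Several ideas come from earlier work. For $k=2$, formula \eqref{mainjack} can be read off the bidiagonal model of Dumitriu and Edelman \cite{DE}, which inspired the matrices of Section 4. At $\alpha=0$ its weights are, up to sign, those of the branched continued fractions in \cite{PSZ}. The product of $q$-binomial coefficients occurs in Loehr's formula for the higher $q,t$-Catalan numbers \cite{L}, and sums of a similar kind describe the operator $\nabla$ in \cite{CM}. The remaining sources are named where they are used.

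\medskip
\noindent{\bf Plan and notation}

Sections 2 and 3 introduce the series and the paths. Section 4 encodes the paths by two linear functionals. Section 5 derives the formulas from an evaluation of these functionals, which is proved in Section 6.

We put $m=k-1$, $\tau=1/t$ and $(a;q)_h=(1-a)(1-aq)\cdots(1-aq^{h-1})$. We set $v_j=0$ for $j<0$. A binomial coefficient, ordinary or Gaussian, equals $1$ when its lower index is $0$. The shifted parameters are $x^+=(x_1,\ldots,x_k)$ and $u^+=(u_1,\ldots,u_k)$. Notation for symmetric functions follows \cite{Mac}.

\section{Factorizations, Matchings and Symmetric Functions}

The Jack polynomials $J_\lambda$ form an orthogonal basis of the algebra $\Lambda$ of symmetric functions for the product $\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\mu\alpha^{\ell(\mu)}$. Their connection coefficients are defined, with $k+2$ alphabets, by
\[
\sum_{\lambda}\frac{J_\lambda(\mathbf a)J_\lambda(\mathbf b^0)\cdots J_\lambda(\mathbf b^k)}{\langle J_\lambda,J_\lambda\rangle}
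=\sum_{\mu,\nu^0,\ldots,\nu^k}\frac{c^\mu_{\nu^0\ldots\nu^k}}{z_\mu\alpha^{\ell(\mu)}}\,p_\mu(\mathbf a)\,p_{\nu^0}(\mathbf b^0)\cdots p_{\nu^k}(\mathbf b^k).
\]
The \emph{type} of a pair of perfect matchings of $\{1,\ldots,2N\}$ is the partition formed by the half-lengths of the cycles of their union.

\begin{proposition}[see \cite{GJ1,GJ2,BD}]
For $\alpha=1$, the number $c^\mu_{\nu^0\ldots\nu^k}$ counts the factorizations $\pi_0\cdots\pi_k$ of a fixed permutation of type $\mu$ in which $\pi_i$ has type $\nu^i$. For $\alpha=2$, fix a pair $(\delta_0,\delta_{k+1})$ of matchings of type $\mu$. Then it counts the sequences $\delta_1,\ldots,\delta_k$ in which $(\delta_i,\delta_{i+1})$ has type $\nu^i$ for $0\le i\le k$.
\end{proposition}

Replacing every $p_n$ by $z$ turns $J_\lambda$ into $[z]_\lambda=\prod_{(a,b)\in\lambda}(z+\alpha(b-1)-(a-1))$ \cite[VI (10.25)]{Mac}. Let $\Pi_x$ be the linear operator with $\Pi_xJ_\lambda=[x_0]_\lambda\cdots[x_{k-1}]_\lambda J_\lambda$. Expanding $p_\mu$ in the basis $J_\lambda$ gives
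\begin{equation}\label{Pi}
\Pi_xp_\mu=\sum_{\nu^0,\ldots,\nu^{k-1},\nu}c^\mu_{\nu^0\ldots\nu^{k-1}\nu}\,x_0^{\ell(\nu^0)}\cdots x_{k-1}^{\ell(\nu^{k-1})}\,p_\nu .
\end{equation}

\begin{definition}
For $B\subseteq\{1,\ldots,\ell(\mu)\}$ let $\mu_B=(\mu_a)_{a\in B}$. Define $T_\mu=\sum_\nu T_{\mu\nu}(x;\alpha)p_\nu$ recursively by
\begin{equation}\label{cumulant}
\Pi_xp_\mu=\sum_{\mathcal P}\prod_{B\in\mathcal P}T_{\mu_B},
\end{equation}
where $\mathcal P$ ranges over the set partitions of $\{1,\ldots,\ell(\mu)\}$. Put $M_N=T_{(N),(1^N)}$.
\end{definition}

For $\alpha=1$ and $\alpha=2$, equation \eqref{cumulant} is the decomposition into connected components. Thus $T_{\mu\nu}$ counts the transitive objects, and $M_N(x;1)$ is the polynomial \eqref{classical}.

Now let $P_\lambda=P_\lambda(\,\cdot\,;q,t)$ be the Macdonald polynomials, and put
\[
\Pi_uP_\lambda=\pi_\lambda(u)P_\lambda,\qquad \pi_\lambda(u)=\prod_{i=0}^{k-1}\prod_{(a,b)\in\lambda}(1-u_iq^{b-1}\tau^{a-1}).
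\]
Let $E(z)=\sum_n(-z)^ne_n$, and define $Q_N$ by
\[
E(\tau z)/E(z)=1+(1-\tau)\sum_{N\ge1}Q_Nz^N.
\]
This is the one-row Hall--Littlewood function, which reduces to $p_N$ at $\tau=1$. Let $\varepsilon$ be the evaluation at $(t,t^2,t^3,\ldots)$, so that $\varepsilon(e_n)=\prod_{s=1}^n(\tau^s-1)^{-1}$.

\begin{definition}
We set $H_N(u;q,t)=(\tau-1)\,\varepsilon(\Pi_uQ_N)$.
\end{definition}

\begin{example}\label{ex2}
Let $G(z)=\prod_{i<k}(1-u_iz)$. From $Q_2=P_2+\frac{1-\tau^2}{\tau-q}P_{11}$ we get
\[
H_2=G(1)\,\frac{G(q)-G(\tau)}{\tau-q}.
\]
Formula \eqref{mainqt} expands this divided difference as a telescoping sum of $k$ terms. For $k=3$, formula \eqref{mainjack} reads
\[
M_2=x_0x_1x_2\bigl[(x_1+\alpha)(x_2+\alpha)+(x_0-1)(x_2+\alpha)+(x_0-1)(x_1-1)\bigr].
\]
At $x=(1,1,1)$ we find $4$ triples of permutations for $\alpha=1$, and $9$ pairs of matchings for $\alpha=2$.
\end{example}

\section{Path Systems and Area Sequences}

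\subsection{Path systems}
A \emph{step} is a pair $(i,j)$ of non-negative heights with $j\ge i-1$ and $j\equiv i-1\pmod k$. It is a \emph{fall of level $i$} if $j=i-1$. Otherwise it is a \emph{rise of size $(j-i+1)/k$}. In a closed path with $kn$ steps the sizes of the rises add up to $n$. Moreover, the number of falls of level $j$ equals the number of rises going from below $j$ to a height at least $j$.

\begin{definition}\label{defsys}
A \emph{path system of type $(\mu,\nu)$} consists of closed paths $\omega_1,\ldots,\omega_{\ell(\mu)}$ and a permutation $\rho$ of their $kN$ steps, such that:
\begin{itemize}
\item $\omega_a$ has $k\mu_a$ steps and starts at a height divisible by $k$;
\item $\rho$ sends each fall to a fall of the same level;
\item $\rho$ sends each rise $e$ to a rise that starts no higher than the end of $e$;
\item the total sizes of the cycles of rises are the parts of $\nu$.
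\end{itemize}
Its weight is $\alpha^{kN-c(\rho)}\prod x_j$, with one factor $x_j$ for each cycle of falls of level $j$. The system is \emph{rooted} if $\omega_1$ starts at $0$. It is \emph{connected} if no non-empty proper family of its paths has a set of steps stable under $\rho$.
\end{definition}

\begin{example}
Take $k=1$ and $\mu=(2)$. The path $0\to0\to0$ has two rises and two possible permutations. The path $0\to1\to0$ has a rise of size $2$ and a fall of level $1$. Theorem \ref{th2} gives $T_{(2)}=x_0\bigl(p_1^2+\alpha p_2+(x_0-1)p_2\bigr)$.
\end{example}

\begin{lemma}\label{levels}
If the extreme heights of a connected system are $a\le b$, then it has a fall of each level $a+1,\ldots,b$. In particular $b-a\le kN$.
\end{lemma}

\begin{proof}
Suppose that no fall has level $j$. Then every path lies entirely below $j$ or entirely at heights at least $j$. The permutation $\rho$ cannot send a step of the first family to the second one. Hence both families are stable, and one of them is empty.
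\end{proof}

\subsection{Area sequences}
Let $k\ge2$. A closed path from $0$ whose rises all have size $1$ is determined by their starting heights $a_1,\ldots,a_N$. These form an \emph{area sequence}, meaning that $a_1=0$ and $0\le a_{s+1}\le a_s+m$. If the value $j$ occurs $v_j$ times, the path has $h_j$ falls of level $j$. An \emph{inversion} is a pair $s<s'$ with $0<a_s-a_{s'}\le m$.

\begin{lemma}\label{area}
The area sequences with multiplicities $v$, counted by inversions, have generating polynomial $\prod_{j\ge1}\qbin{h_j+v_j-1}{v_j}$.
\end{lemma}

\begin{proof}
Insert the letters in increasing order. The $v_j$ letters $j$ are placed in blocks, each immediately after one of the $h_j$ letters lying in $[j-m,j-1]$. This operation is reversible. An inserted letter creates as many inversions as there are such letters to its right, which can be any number from $0$ to $h_j-1$.
\end{proof}

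\section{An algebraic description of the paths}

\subsection{Quasi-commuting variables}
Let $k\ge2$, and suppose that $u_{D+1}=1$ for some $D\ge k$. Take variables $w_0,\ldots,w_{D-m}$ subject to
\[
w_iw_j=q\,w_jw_i\quad(0<i-j\le m),\qquad w_iw_j=w_jw_i\quad(i-j>m).
\]
The ordered monomials $w^v=w_0^{v_0}w_1^{v_1}\cdots$ form a basis of this algebra. Define a linear functional by
\[
\varphi_u(w^v)=\prod_ju_j^{v_j}(u_j;q)_{h_j}.
\]
A set $S$ of indices is \emph{sparse} if its elements differ by at least $k$. In that case the factors of $w_S=\prod_{j\in S}w_j$ commute. Let $E_i(z)=\sum(-z)^{|S|}w_S$, summed over the sparse sets with no element below $i$, and let $F=E_0-E_1$. For $i\le D-m$ we have
\begin{equation}\label{rec}
E_i(z)=E_{i+1}(z)-zw_iE_{i+k}(z).
\end{equation}

The next proof is the color-exchange argument of Shareshian and Wachs \cite{SW}.

\begin{lemma}\label{exchange}
The product $E_i(z)E_i(z')$ is symmetric in $z,z'$. Moreover, there are $V,W$ symmetric in $z,z'$ such that
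\[
F(z)E_1(z')=V+zW,\qquad E_1(z)F(z')=qV+z'W .
\]
\end{lemma}

\begin{proof}
Given sparse sets $S,S'$, join $j\in S$ to $j'\in S'$ when $|j-j'|\le m$. A component is either one index belonging to both sets, or an increasing chain that alternates between them. Different components commute, and the two sets can be exchanged on each chain independently.

Consider a chain of $n$ indices in $w_Sw_{S'}$. If $n$ is odd, sorting it produces $q^{(n-1)/2}$ for both choices. It carries the factor $(zz')^{(n-1)/2}$, multiplied by $z$ or $z'$ according as its lowest index is in $S$ or $S'$. If $n$ is even, it carries $(zz')^{n/2}$, and sorting produces $q^{n/2-1}$ or $q^{n/2}$ according to the same alternative.

The sum over the two choices is therefore symmetric. In the products involving $F$, the choice is imposed only on the chain containing $0$. That chain contributes to $V$ when it is even and to $W$ when it is odd.
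\end{proof}

Thus $E(z)\mapsto E_0(z)$ and $E(z)\mapsto E_1(z)$ define algebra morphisms on $\Lambda$. We denote them by $f\mapsto f(w)$ and $f\mapsto f(w')$. Lowering all indices by one, and replacing $D$ by $D-1$, gives
\begin{equation}\label{shiftw}
\varphi_u(f(w'))=\varphi_{u^+}(f(w)).
\end{equation}

\begin{lemma}\label{cyclic}
For a monomial $w^v$ put $c_j=1-u_jq^{h_j}$. Then, for this monomial and for every element $\Phi$ of the algebra,
\begin{align}
\varphi_u\bigl(w^vE_0(\tau z)\bigr)&=\varphi_u\bigl(E_1(z)w^v\bigr)-z\,c_1\cdots c_m\,\varphi_u\bigl(E_k(z)w^v\bigr),\label{cyc1}\\
\varphi_u\bigl(E_0(z)\Phi\bigr)&=(1-u_0)\,\varphi_u\bigl(E_1(z)\Phi\bigr)+u_0\,\varphi_u\bigl(\Phi E_0(\tau z)\bigr).\label{cyc2}
\end{align}
\end{lemma}

\begin{proof}
Put $C_j=c_{j+1}\cdots c_{j+m}$. Sorting $w_jw^v$ produces $q^{h_j}$, and sorting $w^vw_j$ produces $q^{h_{j+k}}$. Since $u_{j+k}=\tau u_j$, a sparse set $S$ satisfies
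\[
\varphi_u(w_Sw^v)=\varphi_u(w^v)\prod_{j\in S}(1-c_j)C_j,\qquad
\tau^{|S|}\varphi_u(w^vw_S)=\varphi_u(w^v)\prod_{j\in S}(1-c_{j+k})C_j .
\]
Hence $\varphi_u(E_i(z)w^v)=\varphi_u(w^v)A_i$ and $\varphi_u(w^vE_i(\tau z))=\varphi_u(w^v)B_i$. Here $A_i=B_i=1$ for $i>D-m$, and otherwise
\[
A_i=A_{i+1}-z(1-c_i)C_iA_{i+k},\qquad B_i=B_{i+1}-z(1-c_{i+k})C_iB_{i+k}.
\]
We prove by decreasing induction that
\[
\text{(a)}\ \ B_i=A_{i+1}-zC_iA_{i+k}\quad(i\le D-m+1),\qquad
\text{(b)}\ \ A_i=c_iA_{i+1}+(1-c_i)B_i .
\]
Identity (b) is trivial for $i>D-m$, and otherwise it follows from (a) at the same index. Since $h_{D+1}=0$, we have $c_{D+1}=0$ and $C_{D-m+1}=0$. This gives (a) for $i=D-m+1$.

For $i\le D-m$, apply (a) at $i+1$ and (b) at $i+k$:
\[
B_i=A_{i+2}-zC_{i+1}A_{i+k+1}-zC_i\,(A_{i+k}-c_{i+k}A_{i+k+1}).
\]
As $C_ic_{i+k}=c_{i+1}C_{i+1}$, the right side equals $A_{i+1}-zC_iA_{i+k}$, which completes the induction. Finally take $i=0$, note that $c_0=1-u_0$, and extend (b) by linearity.
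\end{proof}

\subsection{Pairs of Hessenberg matrices}
Let $k\ge1$ and $\alpha>0$. Let $x_0,\ldots,x_{k-1}$ be positive integers, and let $D+1$ be the first index with $x_{D+1}=0$. The matrices $X$ and $Y$ are indexed by $\{0,\ldots,D\}$. For every step $(i,j)$ in this range, $X_{ij}$ and $Y_{ji}$ are independent commuting variables. All other entries are zero.

Define a linear functional $\E$ on the polynomials in these variables. On a monomial it is the product, over the steps, of the values
\[
\E[X_{ij}^aY_{ji}^b]=\delta_{ab}\cdot
\begin{cases}a!\,\alpha^a&\text{for a rise},\\
x_i(x_i+\alpha)\cdots(x_i+(a-1)\alpha)&\text{for a fall}.\end{cases}
\]
For $f\in\Lambda$ define $f(X)$ by the substitution $p_n\mapsto\frac1k\tr X^{kn}$, and define $f(Y)$ likewise. Put $y_n=(X^{kn})_{00}$. Rotating closed paths shows that
\begin{equation}\label{residue}
p_n(X)=\sum_{j\equiv i\ (\mathrm{mod}\ k)}(X^{kn})_{jj}\qquad\text{for every residue } i.
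\end{equation}

\begin{lemma}\label{expand}
We have $\E[p_\mu(X)p_\nu(Y)]=z_\nu\alpha^{\ell(\nu)}\sum\wt(S)$, summed over the systems of type $(\mu,\nu)$ with heights at most $D$. If the factor $p_{\mu_1}(X)$ is replaced by $y_{\mu_1}$, the sum is restricted to the rooted systems.
\end{lemma}

\begin{proof}
Expand $p_\mu(X)$ into paths $\omega_a$ by \eqref{residue} with $i=0$. Expand each $\tr Y^{k\nu_b}$ into closed paths as well, a step $(i,j)$ standing for $Y_{ji}$.

The factors $a!$ count the bijections between the rises of the two families that preserve endpoints, and each matched pair carries a factor $\alpha$. When such a bijection exists, the two families also have the same number of falls at each level. Following the paths of the second family then defines a permutation $\rho$ of the rises of the first, as in Definition \ref{defsys}.

Conversely, a cycle of $\rho$ determines a closed path up to its starting point, because consecutive rises must be joined by falls. Each $\rho$ therefore arises $k^{\ell(\nu)}z_\nu$ times, and $k^{\ell(\nu)}$ cancels with the normalization of $p_\nu(Y)$. Finally,
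\[
x_j(x_j+\alpha)\cdots(x_j+(h-1)\alpha)=\sum_{\sigma\in S_h}x_j^{c(\sigma)}\alpha^{h-c(\sigma)}
\]
accounts for the action of $\rho$ on the falls.
\end{proof}

Fix $n\ge1$, and let $L$ be the strictly lower triangular part of $X^{kn}$. Define a derivation $\xi$ of the polynomial ring by
\[
\xi X=XL-LX,\qquad \xi Y=YL-LY .
\]
This is a Toda vector field for $X$ (see \cite{DLNT}), with $Y$ carried along by the same conjugation.

It respects the supports of both matrices. Indeed, $L$ only connects congruent indices, and $\xi Y$ is lower triangular. Also $\xi X=UX-XU$, where $U=X^{kn}-L$ is upper triangular. With $d_j=(X^{kn})_{jj}$, these remarks give
\[
\xi X_{j,j-1}=(d_j-d_{j-1})X_{j,j-1},\qquad \xi Y_{j-1,j}=0 .
\]
The derivation kills every $f(X)$, every $g(Y)$ and $\tr XY$. Taking the $(0,0)$ entry of $X^{ka}L-LX^{ka}$ gives $\xi y_a=y_{a+n}-y_ay_n$.

\begin{lemma}\label{div}
We have $\sum\partial(\xi X_{ij})/\partial X_{ij}=d_D-d_0$, where the sum is over all steps $(i,j)$.
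\end{lemma}

This computation is carried out in Section \ref{appendix}.

\begin{lemma}\label{parts}
Every polynomial $\Phi$ satisfies $\E\bigl[\alpha\,\xi\Phi+(p_n(X)-x_0y_n)\Phi\bigr]=0$.
\end{lemma}

\begin{proof}
The following rules are immediate on monomials. For a rise $(i,j)$,
\[
\E[\alpha\,\partial\Psi/\partial X_{ij}]=\E[Y_{ji}\Psi],\qquad \E[\alpha\,\partial\Psi/\partial Y_{ji}]=\E[X_{ij}\Psi].
\]
For a fall $(j,j-1)$,
\[
\E[\alpha X_{j,j-1}\,\partial\Psi/\partial X_{j,j-1}+x_j\Psi]=\E[X_{j,j-1}Y_{j-1,j}\Psi].
\]
Apply them to $\Psi=\Phi\,\xi X_{ij}$, $\Psi=\Phi\,\xi Y_{ji}$ and $\Psi=(d_j-d_{j-1})\Phi$ respectively, and add the results. The right sides sum to $\E[\Phi\,\xi(\tr XY)]=0$.

On the left, the derivatives falling on $\Phi$ give $\alpha\,\xi\Phi$. Among the other derivatives, $\partial(\xi Y_{ji})/\partial Y_{ji}=L_{ii}-L_{jj}=0$. Those with respect to $X$ add up to
\[
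\sum_{\text{steps}}\frac{\partial(\xi X_{ij})}{\partial X_{ij}}-\sum_{j=1}^D(d_j-d_{j-1}),
\]
which vanishes by Lemma \ref{div}. There remains $\Phi$ times
\[
\sum_{j=1}^Dx_j(d_j-d_{j-1})=\sum_{j=0}^D(x_j-x_{j+1})d_j-x_0d_0 ,
\]
where we used $x_{D+1}=0$. The sequence $x_j-x_{j+1}$ is $k$-periodic with sum $1$ over a period. By \eqref{residue}, the last expression is $p_n(X)-x_0y_n$.
\end{proof}

\section{Derivation of the main formulas}

Both formulas rest on the following evaluation.

\begin{theorem}\label{th3}
Let $f,g\in\Lambda$ have degree at most $N$.
\begin{itemize}
\item[(a)] Let $k\ge2$ and $0<q,t<1$. Suppose that $0<u_i\le t^N$ for $0\le i<k$, and that $u_0=t^n$ for an integer $n>N$. Take $D=kn-1$. Then $\varphi_u(f(w))=\varepsilon(\Pi_uf)$.
\item[(b)] Let $\alpha>0$, and let $x_0,\ldots,x_{k-1}$ be integers greater than $N$. Then $\E[f(X)g(Y)]=\langle\Pi_xf,g\rangle$.
\end{itemize}
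\end{theorem}

The two sides of each formula in Theorems \ref{th1} and \ref{th2} are polynomial in $u$ or $x$, and rational in $q,t$ or $\alpha$. It therefore suffices to prove these formulas under the hypotheses above.

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{expand} and Theorem \ref{th3}(b), $\Pi_xp_\mu$ is the sum of $\wt(S)p_\nu$ over the systems of heights at most $D$, for all $\nu$. Lemma \ref{parts}, applied to $\Phi=f(X)g(Y)$, gives $\E[p_n(X)\Phi]=x_0\E[y_n\Phi]$. Hence $\Pi_xp_\mu$ is also $x_0$ times the same sum over the rooted systems.

Let $T^\bullet_{\mu_B}$ be the sum over the connected rooted systems whose paths are indexed by a set $B\ni1$. Since $D\ge kN$, Lemma \ref{levels} shows that the bound on heights plays no role in it. Detaching the component of $\omega_1$, and then using \eqref{cumulant}, we obtain
\[
\sum_{B\ni1}x_0T^\bullet_{\mu_B}\,\Pi_xp_{\mu_{B^c}}=\Pi_xp_\mu=\sum_{B\ni1}T_{\mu_B}\,\Pi_xp_{\mu_{B^c}} .
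\]
Induction on $\ell(\mu)$ yields $T_\mu=x_0T^\bullet_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $\mu=(N)$ and $\nu=(1^N)$ in Theorem \ref{th2}. All rises have size $1$ and are fixed by $\rho$. Summing over the permutations of the falls and using Lemma \ref{area} at $q=1$ gives \eqref{mainjack}.

For \eqref{mainqt}, put $R_j=E_{j+1}(z)E_j(z)^{-1}$. Apply \eqref{cyc2} to the power series $\Phi=E_0(z)^{-1}$ and extract the coefficient of $z^N$. By Theorem \ref{th3}(a),
\[
u_0H_N=(1-u_0)\,\varphi_u\bigl([z^N]R_0\bigr).
\]
Equation \eqref{rec} gives $R_j=1+zw_jR_{j+m}\cdots R_{j+1}R_j$ for $j\le D-m$, and $R_j=1$ for larger $j$. The words $w_{a_1}\cdots w_{a_n}$ with $a_1=j$ and $j\le a_{s+1}\le a_s+m$, together with the empty word, obey the same recursion. To see this, remove the first letter and cut the rest before each strict left-to-right minimum.

Since $D\ge mN$, the coefficient $[z^N]R_0$ is thus the sum of $w_{a_1}\cdots w_{a_N}$ over all area sequences. Sorting such a word produces one factor $q$ per inversion, and Lemma \ref{area} gives \eqref{mainqt}.
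\end{proof}

We now pass to Jackson's basis. Fix a connected rooted system $S$ and an index $0\le i<k$. List the integer $\lfloor j/k\rfloor$ once for each cycle of falls of level $j\equiv i\pmod k$, and add one entry $0$ if $i=0$. By Lemma \ref{levels}, the values in the list are exactly $0,\ldots,R-1$ for some $R\ge0$. Order the list as $r_1,\ldots,r_n$, with $r_s=s-1$ for $s\le R$, and put
\[
\kappa_i(S,p)=p!\sum_{R<s_1<\cdots<s_{n-p}\le n}\ \prod_{a=1}^{n-p}(s_a-a-r_{s_a}).
\]
This is understood as $0$ for $p>n$. Every factor is positive, since $s_a-a\ge R>r_{s_a}$.

\begin{corollary}\label{colors}
The coefficient of $\prod_{i<k}\binom{x_i}{p_i}$ in $T_{\mu\nu}$ is
\[
\sum_S\alpha^{kN-c(\rho)}\prod_{i<k}\kappa_i(S,p_i)\ \in\ \mathbb N[\alpha],
\]
where $S$ ranges over the connected rooted systems of type $(\mu,\nu)$.
\end{corollary}

\begin{proof}
The part of $x_0\wt(S)$ that depends on $x_i$ is $\prod_s(x_i-r_s)$. Its first $R$ factors form the falling factorial $(x_i)_R$. Multiply by the others in turn, using $(z)_d(z-r)=(z)_{d+1}+(d-r)(z)_d$.
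\end{proof}

For $\mu=(N)$, $\nu=(1^N)$, $k=3$ and $\alpha=1$, this coefficient counts the partitioned cacti of \cite{V1} with ordered blocks. Positivity in $\alpha$ fails in the monomial basis, since $[x_0^2x_1x_2]M_2=\alpha-1$ in Example \ref{ex2}.

\begin{corollary}\label{twotypes}
For all partitions $\mu,\nu$ of $N$,
\[
\sum_{\nu^1,\ldots,\nu^{k-1}}c^{(N)}_{\mu\,\nu^1\ldots\nu^{k-1}\nu}\prod_{i=1}^{k-1}x_i^{\ell(\nu^i)}
=\frac{N}{z_\mu\alpha^{\ell(\mu)-1}}\sum_S\wt(S)\Big|_{x_0=0},
\]
where $S$ ranges over the connected rooted systems of type $(\mu,\nu)$.
\end{corollary}

\begin{proof}
Every $T_{\mu_B}$ is divisible by $x_0$, so $\Pi_xp_\mu$ and $T_\mu$ have the same term linear in $x_0$. In \eqref{Pi} this term corresponds to $\nu^0=(N)$. It remains to note that $c^\mu_{\nu^0\ldots\nu^k}/(z_\mu\alpha^{\ell(\mu)})$ is symmetric in its $k+2$ partitions.
\end{proof}

The case $k=2$ concerns three factors of $\gamma_N$. For every $\alpha$, it records the cycle types of two of them and the number of cycles of the third.

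\section{Proof of the evaluation}

In each part of Theorem \ref{th3} we first determine the effect of shifting the parameters. We then fix the remaining constants by a limit.

\medskip
\noindent{\bf Shifting $u$}

We follow the pattern by which quantum Knizhnik--Zamolodchikov equations lead to Macdonald operators \cite{C}. For a polynomial $\Psi(z_1,\ldots,z_N)$, let
\[
\mathcal S\Psi=\frac1{[N]_q!}\sum_{\sigma\in S_N}\sigma\Bigl(\Psi\prod_{a<b}\frac{z_a-qz_b}{z_a-z_b}\Bigr).
\]
This operator fixes symmetric polynomials \cite[III (1.4)]{Mac}. If $\Psi$ is symmetric in $z_a,z_{a+1}$, then $\mathcal S((z_{a+1}-qz_a)\Psi)=0$, because the summand changes sign when these two variables are exchanged. By Lemma \ref{exchange}, replacing $F(z_a)E_1(z_{a+1})$ by $E_1(z_a)F(z_{a+1})$ inside $\mathcal S\varphi_u(\cdots)$ therefore multiplies the result by $q$.

For $r+s\le N$ put
\[
Z_{r,s}=\varphi_u\Bigl(\prod_{a=s+1}^{s+r}E_1(z_a)\prod_{a=s+r+1}^NE_0(z_a)\prod_{a=1}^sE_0(\tau z_a)\Bigr).
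\]
When $r+s<N$, write $Z_{r+1,s}=\varphi_u(E_1(z_{s+1})\Phi)$. Equation \eqref{cyc2} gives
\[
\varphi_u(F(z_{s+1})\Phi)=u_0(Z_{r,s+1}-Z_{r+1,s}).
\]
Moving $F$ to the right past the $r$ factors $E_1$ turns the left side into $Z_{r,s}-Z_{r+1,s}$. Hence
\[
(1-u_0q^r)\,\mathcal SZ_{r+1,s}=\mathcal SZ_{r,s}-u_0q^r\,\mathcal SZ_{r,s+1}.
\]
We iterate this relation and use the $q$-binomial theorem. Since $Z_{0,s}$ is symmetric in its first $s$ variables and in the others, we obtain
\begin{align*}
(u_0;q)_NZ_{N,0}&=\sum_s(-u_0)^sq^{\binom s2}\qbin Ns\mathcal SZ_{0,s}\\
&=\sum_{I\subseteq\{1,\ldots,N\}}(-u_0)^{|I|}q^{\binom{|I|}2}\prod_{a\in I,\,b\notin I}\frac{z_a-qz_b}{z_a-z_b}\;\mathcal T_IZ_{0,0},
\end{align*}
where $\mathcal T_I$ multiplies by $\tau$ the variables indexed by $I$.

The last operator is Macdonald's operator with parameters $(\tau,1/q)$, evaluated at $-u_0q^{N-1}$. Its eigenvalue on $P_{\lambda'}(z;\tau,1/q)=P_{\lambda'}(z;t,q)$ is $\prod_{b=1}^N(1-u_0q^{b-1}\tau^{\lambda'_b})$ \cite[VI \S\S3--4]{Mac}. The dual Cauchy identity \cite[VI (5.4)]{Mac} reads
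\[
\prod_aE(z_a)=\sum_\lambda(-1)^{|\lambda|}P_\lambda\,P_{\lambda'}(z;t,q).
\]
Comparing coefficients and using \eqref{shiftw}, we find for $|\lambda|\le N$
\begin{equation}\label{ratiou}
\varphi_{u^+}(P_\lambda(w))=\prod_{b=1}^N\frac{1-u_0q^{b-1}\tau^{\lambda'_b}}{1-u_0q^{b-1}}\;\varphi_u(P_\lambda(w))=\frac{\pi_\lambda(u^+)}{\pi_\lambda(u)}\,\varphi_u(P_\lambda(w)).
\end{equation}
This holds whenever $u_{D+1}=1$ and $0<u_i\le t^N$ for $i<k$. The latter condition makes $\pi_\lambda(u)$ non-zero.

\medskip
\noindent{\bf The limit $u\to0$}

Let $\varphi_r$ be the functional attached to $t^ru$ and $D+kr$. Performing $k$ shifts leads from $\varphi_{r+1}$ to $\varphi_r$. By \eqref{ratiou}, the quotient $\varphi_r(P_\lambda(w))/\pi_\lambda(t^ru)$ does not depend on $r$. Hence $\psi(f)=\lim_r\varphi_r(f(w))$ exists in degree at most $N$, and $\varphi_u(f(w))=\psi(\Pi_uf)$. We must show that $\psi=\varepsilon$.

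The numbers $t^ru_j$, for $j\le D+kr$, have a sum bounded independently of $r$. Each of them tends to $0$ when $j$ is fixed. In degree at most $N$, the coefficients of the monomials in a fixed product of coefficients of the $E_i$ are uniformly bounded, and
\[
|\varphi_r(w^v)|\le\mathrm{const}\cdot\prod_j(t^ru_j)^{v_j}.
\]
All our sums are therefore absolutely bounded, and the monomials containing one of $w_0,\ldots,w_{k-1}$ contribute $o(1)$.

Now sum \eqref{cyc1} over the monomials of $f(w)$. In the limit we may replace $E_1$ and $E_k$ by $E_0$, and $c_1\cdots c_m$ by $1$. We get $\psi(fE(\tau z))=(1-z)\psi(fE(z))$ in total degree at most $N$, that is,
\[
(\tau^n-1)\,\psi(fe_n)=\psi(fe_{n-1}).
\]
With $\psi(1)=1$, this shows that $\psi$ and $\varepsilon$ agree on products of the $e_n$. Part (a) is proved.

\medskip
\noindent{\bf Shifting $x$}

We use the following known fact. Let $n\ge2$ and $a_1>\cdots>a_n$. Let $(\theta_1,\ldots,\theta_n)$ have the Dirichlet distribution with all parameters $1/\alpha$, and let $b_1,\ldots,b_{n-1}$ be the zeros of $\sum_i\theta_i/(z-a_i)$. Then, for $\ell(\lambda)<n$,
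\begin{equation}\label{OO}
\text{the mean of }J_\lambda(b)\text{ is }\ \frac{[n-1]_\lambda}{[n]_\lambda}J_\lambda(a).
\end{equation}
Indeed, by Anderson \cite{A} the interlacing points $b_j$ have density proportional to $\prod_{i<j}|b_i-b_j|\prod_{i,j}|a_i-b_j|^{1/\alpha-1}$. The integral of $J_\lambda(b)$ against this density is given by Okounkov and Olshanski \cite[\S6]{OO}.

Treat $y_1,y_2,\ldots$ for a moment as indeterminates, with $\deg y_n=n$. Define a $\Lambda$-linear map $\mathcal R:\Lambda[y_1,y_2,\ldots]\to\Lambda$ by $\mathcal R(1)=1$ and, for $n\le n_1\le\cdots\le n_l$,
\begin{equation}\label{R}
(x_0+\alpha l)\,\mathcal R(y_ny_{n_1}\cdots y_{n_l})=p_n\mathcal R(y_{n_1}\cdots y_{n_l})+\alpha\sum_{s=1}^l\mathcal R(y_{n_1}\cdots y_{n_s+n}\cdots y_{n_l}).
\end{equation}
This map preserves degrees. Define also a morphism $f\mapsto f^\flat$ from $\Lambda$ to $\Lambda[y_1,y_2,\ldots]$ by $E(z)^\flat=(1+\sum_ny_nz^n)E(z)$. We interpret $\mathcal R$ in two ways.

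First take $x_0$ points $a_i$ and substitute $y_n=\sum_i\theta_ia_i^n$, so that $f^\flat$ becomes $f(b)$. Multiplying $\theta_{i_1}\cdots\theta_{i_l}$ by $\theta_i$ multiplies its mean by
\[
\frac{1+\alpha\,\#\{s:i_s=i\}}{x_0+\alpha l}.
\]
The Dirichlet means thus satisfy \eqref{R}, and the mean of $f(b)$ is $\mathcal R(f^\flat)(a)$. Since $x_0>N$, equation \eqref{OO} gives the identity
\[
\mathcal R(J_\lambda^\flat)=\frac{[x_0-1]_\lambda}{[x_0]_\lambda}J_\lambda\qquad\text{in }\Lambda,\text{ for }|\lambda|\le N.
\]

Next return to $y_n=(X^{kn})_{00}$. Let $X'$ and $Y'$ be obtained by deleting row and column $0$. Cramer's rule gives
\[
\det(1-zX')=\Bigl(1+\sum_ny_nz^{kn}\Bigr)\det(1-zX),
\]
so that $f^\flat$ becomes $f(X')$. Lemma \ref{parts}, applied to $\Phi=y_{n_1}\cdots y_{n_l}f(X)g(Y)$, is exactly the recursion \eqref{R} under $\E$. By induction on the number of factors $y_n$,
\[
\E[f(X')g(Y)]=\E[\mathcal R(f^\flat)(X)\,g(Y)].
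\]
On the left, the variables in row and column $0$ of $Y$ have no partner in $f(X')$. We may therefore replace $Y$ by $Y'$. The pair $(X',Y')$ is the pair attached to $x^+$.

Write $\langle f,g\rangle_x=\E[f(X)g(Y)]$. We have shown that
\begin{equation}\label{ratiox}
\langle J_\lambda,g\rangle_{x^+}=\frac{[x_0-1]_\lambda}{[x_0]_\lambda}\,\langle J_\lambda,g\rangle_x .
\end{equation}

\medskip
\noindent{\bf The limit $x\to\infty$}

Let $x+r=(x_0+r,\ldots,x_{k-1}+r)$. By \eqref{ratiox}, the quotient $\langle J_\lambda,g\rangle_{x+r}/\prod_{i<k}[x_i+r]_\lambda$ does not depend on the integer $r\ge0$. Both forms in (b) vanish on pairs of different degrees. It therefore suffices to prove that, for $|\mu|=|\nu|=n$,
\[
r^{-kn}\langle p_\mu,p_\nu\rangle_{x+r}\longrightarrow\langle p_\mu,p_\nu\rangle .
\]

We use Lemma \ref{expand}. Now $D=kr+O(1)$, and the parameter of level $j$ is $r-j/k+O(1)$. Consider the systems with $A$ rises, $B$ cycles of falls and $C$ connected components. By Lemma \ref{levels} there are $O(r^C)$ of them, each of weight $O(r^B)$. Moreover $C\le\ell(\mu)\le A$ and $B\le kn-A$.

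Order $r^{kn}$ is thus reached only when every path has a single rise and $\rho$ is the identity. This forces $\nu=\mu$, and the sum then factorizes over the paths. Consider a path with $ka$ steps whose only rise starts at height $i$. It has $a$ admissible starting points, and these paths contribute
\[
a\sum_{i=0}^{D-ka+1}\ \prod_{j=i+1}^{i+ka-1}\bigl(r-j/k+O(1)\bigr)=r^{ka}+O(r^{ka-1}).
\]
The limit is therefore $\delta_{\mu\nu}z_\nu\alpha^{\ell(\nu)}$. Part (b) is proved. \qed

\section{Appendix: divergence of the Toda vector field}\label{appendix}

We prove Lemma \ref{div}. For $a\ge1$ and $b\ge0$ put
\[
c^a_{ij}=X_{ij}(X^{a-1})_{ji},\qquad d^b_h=(X^b)_{hh},\qquad d^b_{-1}=d^b_{D+1}=0 .
\]
We differentiate $(XL-LX)_{ij}$ with respect to $X_{ij}$. The explicit factors $X$ contribute $L_{jj}-L_{ii}=0$. The dependence of $L$ on $X$ gives
\[
\frac{\partial(\xi X_{ij})}{\partial X_{ij}}=\sum_{\substack{a+b=kn\\ a\ge1,\ b\ge0}}\Bigl(\sum_{l>j}c^a_{il}\,d^b_j-\sum_{l<i}c^a_{lj}\,d^b_i\Bigr).
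\]
Only rises occur as subscripts of $c^a$ here. Encode a rise from $i$ to $l$ by $I=(i,i')$ with $i'=l+1$, so that $i<i'$ and $i\equiv i'\pmod k$. Summing over all steps, we obtain $\sum_{a,b}\sum_Ic^a_I\Delta^b_I$, where
\[
\Delta^b_I=\sum_{\substack{i\le h<i'\\ h\equiv i}}d^b_{h-1}-\sum_{\substack{i<h\le i'\\ h\equiv i}}d^b_h .
\]
For $b=0$ we have $\Delta^0_I=\one_{i'=D+1}-\one_{i=0}$. Every step ending at $D$ or starting at $0$ is a rise, so this term contributes $d_D-d_0$. It remains to show that the other terms cancel.

Let $b\ge1$. Then $\sum_lc^b_{hl}=d^b_h=\sum_lc^b_{lh}$, so $c^b$ is a circulation. Put $\phi_h=c^b_{h,h-1}$, with $\phi_0=\phi_{D+1}=0$. Let $J=(j,j')$ range over the rises. For $0\le h\le D+1$ we have
\[
d^b_h=\phi_h+\sum_{J:\,j=h}c^b_J,\qquad d^b_{h-1}=\phi_h+\sum_{J:\,j'=h}c^b_J,\qquad \phi_h=\sum_{J:\,j<h<j'}c^b_J .
\]
The last equation balances the flow across the cut between $h-1$ and $h$. Substitution gives $\Delta^b_I=\sum_JK(I,J)\,c^b_J$, with
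\[
K(I,J)=\one_{j<i<j'}-\one_{j<i'<j'}+\one_{i\equiv j}\bigl(\one_{i\le j'<i'}-\one_{i<j\le i'}\bigr).
\]

This kernel is antisymmetric. If $i\not\equiv j$, the four endpoints are distinct. Then $K(I,J)$ equals $-1$ when $i<j<i'<j'$, equals $1$ when $j<i<j'<i'$, and vanishes otherwise. If $i\equiv j$, grouping the eight indicators in pairs gives
\[
K(I,J)+K(J,I)=-\one_{i=j'}+\one_{i'=j}+\one_{i=j'}-\one_{i'=j}=0 .
\]
Consequently $\sum_{a,b\ge1,\ a+b=kn}\sum_{I,J}K(I,J)\,c^a_Ic^b_J$ changes sign under the exchange of $(a,I)$ and $(b,J)$, and so it is zero. \qed

\end{document}
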